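\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{palatino}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Linear list-approximation for short programs\\ without extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bauwens and Zimand showed that from an $n$-bit string $x$ one can compute, with error probability $\delta$, a list of $n$ strings containing a program for $x$ whose length exceeds the Kolmogorov complexity of $x$ by $O(\log(n/\delta))$. In polynomial time they achieve an excess of $O(\log^2(n/\delta))$. In both cases the number of random bits obeys the same bound as the excess. We give a short, self-contained proof of both results. Earlier proofs of the polynomial-time result import an explicit extractor or condenser that captures almost all the entropy of a source. We replace this object by a single formula, a power sum of values of the polynomial whose coefficients are the bits of $x$. The analysis uses root counting, one variance computation, and symmetry of information.
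\end{abstract}

\section{Introduction}

A program for a string $x$ is an input on which a fixed universal machine prints $x$, and the Kolmogorov complexity $C(x)$ is the least length of such a program. No algorithm finds a shortest program from $x$. One can, however, compute a short \emph{list} in which some entry is a nearly shortest program. Bauwens, Makhlin, Vereshchagin and Zimand~\cite{bmvz} showed that for deterministic algorithms and constant excess length the optimal list size is quadratic in $n=|x|$. Teutsch~\cite{teu} obtained constant excess in polynomial time, with lists of polynomial size. Bauwens and Zimand~\cite{bz14} then proved that a few random bits bring the list size down to $n$. For constant error probability, their excess is $O(\log n)$ in general and $O(\log^2 n)$ in polynomial time.

The proof in~\cite{bz14} starts from an extractor and splits its right nodes, using residues modulo primes, to obtain a graph with the ``rich owner'' property. The simplest later proof that we know is due to Bauwens~\cite{bau18}. He applies an extractor to $x$, shows that $x$ has small complexity given the result, and appends a hash value. Another proof, through condensers and conductors, appears in~\cite{bz23}. In all three, the main difficulty of the polynomial-time result is delegated to the theory of explicit extractors. What is needed is an object that captures almost all the entropy of a source with a seed of $O(\log^2 n)$ bits. Guruswami, Umans and Vadhan~\cite{guv} obtain one from their algebraic condenser by adding leftover hashing, block-source extraction, a recursion on the entropy, and repeated extraction.

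In this paper we prove both theorems of~\cite{bz14} without this machinery. View $x$ as a polynomial $f$ over a prime field $\F_p$ of size $\poly(n/\delta)$, and let $K$ be a guess for $C(x)/\log p$. The main part of our program for $x$ consists of the $K$ field elements
\begin{equation}\label{e:formula}
 \sum_{j<L}\ \sum_{i<s_j/2} f(y_j+2i+1)\cdot f(y_j+2i)^{e},
 \qquad e=0,\dots,K-1 .
\end{equation}
Here $y_0,\dots,y_{L-1}$ are $L=O(\log n)$ random points, and the even numbers $s_j$ decrease geometrically. We show that for the right guess this vector is almost incompressible. It therefore holds almost all the information in $x$, and a few more values of $f$ supply the rest. Section~\ref{s:ub} derives the theorems from the existence of such vectors, and Section~\ref{s:con} constructs them. Apart from elementary algebra and probability, the only result used without proof is symmetry of information.

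\smallskip
\textbf{Discussion: Why the formula works, and where it comes from.}
Add the terms of~\eqref{e:formula} one $j$ at a time. Suppose that the current sum $A$ can be compressed by $d$ field elements. Then $x$ still has about $d$ field elements of information that $A$ lacks. Consequently a window of $0.4d$ consecutive values of $f$, starting at a random point, is fairly random given $A$. The next term uses this window to move $A$ along an edge of an expander, and this lowers $d$ to about $0.8d$. The windows need not be independent of each other, and nothing ever has to be close to uniform.

The ingredients are known. The plan of Section~\ref{s:ub}, a fingerprint followed by a hash value, is that of~\cite{bau18}. Arguing that $x$ is too complex to lie in a small enumerable set of exceptions goes back at least to Muchnik~\cite{muc}. Lemma~\ref{l:window} is a special case of the Reed--Solomon condenser argument of~\cite{guv}, which builds on~\cite{pv,gr}; we use additive shifts, as in~\cite{bhks}. Lemma~\ref{l:mix} is the usual mixing estimate for a small-bias set in the style of~\cite{nn,aghp}. Expander steps were used to repair an entropy deficiency in~\cite{gw,crvw}, and walks driven by weak randomness are studied in~\cite{dmoz}. Returning to the source for its unused entropy is an idea of Wigderson and Zuckerman~\cite{wz}. To our knowledge, the iteration~\eqref{e:formula} and its analysis (Lemma~\ref{l:step}) are new. The bounds are not new: our polynomial-time excess is $O(\log n\cdot\log(n/\delta))$, which was already reached in~\cite{bz23}.

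\section{Preliminaries}

As in~\cite{bz14}, the universal machine $U$ is \emph{standard}: programs for any other machine can be translated into programs for $U$ in polynomial time, with $O(1)$ increase in length. We write $C(u)$ and $C(u\mid v)$ for plain complexity and its conditional version. A program for $x$ is \emph{$c$-short} if its length is at most $C(x)+c$. Logarithms are binary, and hidden constants depend only on $U$. As in~\cite{bz14}, polynomial time means time $\poly(n,1/\delta)$.

The inputs are $x\in\zo^n$, with $n\ge2$, and a rational $0<\delta<1$. If $n$ is below a constant or $\delta<2^{-n}$, then the program that prints $x$ literally is $O(\log(n/\delta))$-short. So we assume that $C(x)\le 2n$ and $\delta\ge2^{-n}$. Throughout,
\[
 p \text{ is the least prime with } p\ge(4n/\delta)^{30}, \qquad \F=\F_p .
\]
Thus $\log p=O(\log(n/\delta))$ and $p\le 2^{O(n)}$, and trial division finds $p$ in polynomial time. A \emph{random point} is a uniform element of $\{0,\dots,2^{\lfloor\log p\rfloor}-1\}\subseteq\F$. It costs at most $\log p$ random bits and takes each value with probability at most $2/p$. We write $f_x\in\F[X]$ for the polynomial of degree less than $n$ whose coefficients are the bits of $x$. A vector in $\F^K$ is encoded as an integer below $p^K$.

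We measure complexity in field elements:
\[
 \kappa(u)=\frac{C(u)}{\log p},\qquad \kappa(u\mid v)=\frac{C(u\mid v)}{\log p}.
\]
In these units an integer between $0$ and $p$, which we call a \emph{parameter}, costs $O(1)$. We use three standard facts. The first two also hold without the condition $v$.
\begin{itemize}
\item[(K1)] Fewer than $2p^t$ objects $u$ have $\kappa(u\mid v)\le t$. For rational $t$, they can be enumerated from $v$, $p$ and $t$.
\item[(K2)] If $u$ lies in a set of size $O(p^t)$ that can be enumerated from $v$ and $O(1)$ parameters, then $\kappa(u\mid v)\le t+O(1)$.
\item[(K3)] (Symmetry of information~\cite{zl}.) If $u$ and $v$ have at most $p$ bits, then $\kappa(u,v)=\kappa(v)+\kappa(u\mid v)\pm O(1)$.
\end{itemize}
Fact (K1) is proved by counting programs, and (K2) by giving the index of $u$ in the enumeration.

\section{The upper bounds}\label{s:ub}

We prove the following statements, which are Theorems 3.1 and 3.2 of~\cite{bz14}.

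\begin{theorem}\label{t:main}
Given $x\in\zo^n$ and $\delta$, a probabilistic algorithm can list $n$ strings so that, with probability at least $1-\delta$, one of them is an $O(\log(n/\delta))$-short program for $x$. It needs $O(\log(n/\delta))$ random bits and space $2^{O(n)}$.
\end{theorem}

\begin{theorem}\label{t:poly}
Given $x\in\zo^n$ and $\delta$, a probabilistic polynomial-time algorithm can list $n$ strings so that, with probability at least $1-\delta$, one of them is an $O(\log^2(n/\delta))$-short program for $x$. It needs $O(\log^2(n/\delta))$ random bits.
\end{theorem}

Both proofs look for a vector that is no longer than a shortest program for $x$, is almost as complex as $x$, and contains little besides information about $x$.

\begin{definition}
A vector $A\in\F^K$ is an \emph{$\ell$-fingerprint} of $x$ if
\[
 K\le\kappa(x),\qquad \kappa(A)\ge\kappa(x)-\ell,\qquad \kappa(A\mid x)\le\ell .
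\]
\end{definition}

The next theorem is proved in Section~\ref{s:con}.

\begin{theorem}\label{t:fp}
For each line below there is an algorithm that maps $x$, $\delta$ and an integer $0\le K\le 2n/\log p$ to a vector in $\F^K$. For every $x$ and $\delta$ there is a $K$ for which this vector is an $\ell$-fingerprint of $x$ with probability at least $1-\delta/2$.

\smallskip
(1) $\ell=O(1)$, with one random point and space $2^{O(n)}$.

(2) $\ell=O(\log n)$, with $O(\log n)$ random points and polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:poly}]
If $A$ is an $\ell$-fingerprint of $x$, then applying (K3) in both orders gives
\[
 \kappa(x\mid A)\le\kappa(x)+\kappa(A\mid x)-\kappa(A)+O(1)\le 2\ell+O(1).
\]
Let $b\ge1$ be an integer upper bound for the right side. It is $O(1)$ in case (1) of Theorem~\ref{t:fp} and $O(\log n)$ in case (2), and it can be computed from $n$.

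For each $K\le 2n/\log p$, compute the vector $A$ of Theorem~\ref{t:fp}, using the same random points for all $K$. Draw $2b$ further random points $w_1,\dots,w_{2b}$, also shared by all $K$. The entry of the list for $K$ is the $U$-program that contains
\[
 n,\ p,\ K,\ b,\quad w_1,\dots,w_{2b},\quad f_x(w_1),\dots,f_x(w_{2b}),\quad A
\]
and does the following. It enumerates the $n$-bit strings $x'$ with $\kappa(x'\mid A)\le b$, and prints the first one for which $f_{x'}$ takes the given values at $w_1,\dots,w_{2b}$. There are at most $n$ values of $K$, and we pad the list to size $n$.

Consider the right $K$, and suppose that $A$ is an $\ell$-fingerprint. Then $x$ is among the enumerated strings. For $x'\ne x$, the polynomials $f_{x'}$ and $f_x$ agree at fewer than $n$ points. By (K1), the probability that some enumerated $x'\neq x$ passes the test is at most
\[
 2p^b(2n/p)^{2b}=2(4n^2/p)^b\le\delta/2 .
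\]
So with probability at least $1-\delta$ this entry is a program for $x$. Writing everything before $A$ in self-delimiting form, its length is $K\log p+O(b\log p)\le C(x)+O(b\log p)$. The algorithm uses $O(b\log p)$ random bits in all, and it only writes the programs down, without running them. Finally, $b\log p$ is $O(\log(n/\delta))$ in case (1) and $O(\log n\cdot\log(n/\delta))$ in case (2).
\end{proof}

\section{Construction of fingerprints}\label{s:con}

It remains to prove Theorem~\ref{t:fp}. We may assume $K\ge1$ in the constructions, since for $K=0$ the output is the empty vector. That vector is an $O(1)$-fingerprint of $x$ whenever $\kappa(x)=O(1)$. Part (1) needs only a random table.

\begin{proof}[Proof of Theorem~\ref{t:fp}(1)]
Given a table $H\colon\zo^n\times\F\to\F^K$ and a set $T\subseteq\F^K$, call a string $x'$ \emph{bad} if $H(x',y)\in T$ for at least $n$ values of $y$. We want a table for which every $T$ of size at most $2p^{K-2}$ has fewer than $p^K$ bad strings. Choose $H$ at random. For fixed $T$, the strings are bad independently, each with probability at most $p^n(2/p^2)^n=(2/p)^n$. A union bound over $T$ and over sets of $p^K$ strings shows that $H$ fails with probability at most
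\[
 2^{p^K}\cdot 2^{np^K}\cdot(2/p)^{np^K}\le(8/p)^{np^K}<1 .
\]
The algorithm finds the first suitable $H$ by exhaustive search. This takes space $2^{O(n)}$, because $p\le2^{O(n)}$ and $p^K\le4^n$. It outputs $A=H(x,y)$ for a random point $y$, so $\kappa(A\mid x)=O(1)$.

Take $T=\{B\in\F^K:\kappa(B)\le K-2\}$, which is small enough by (K1). The bad strings can be enumerated from $n,p,K$. By (K2) they have $\kappa(x')\le K+c_0$ for an integer constant $c_0\ge0$. Let $K=\lfloor\kappa(x)\rfloor-c_0-1$; if this is not positive, then $\kappa(x)=O(1)$ and we take $K=0$. Otherwise $x$ is not bad. Hence, with probability at least $1-2n/p\ge1-\delta/2$, we have $\kappa(A)>K-2\ge\kappa(x)-O(1)$.
\end{proof}

Part (2) has three steps. Lemma~\ref{l:window} shows that a window of values of $f_x$ inherits complexity from $x$. Lemma~\ref{l:mix} provides the expander. Lemma~\ref{l:step} combines them to analyze one term of the outer sum in~\eqref{e:formula}.

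Fix $1\le K\le n/2$ and an even $s$ with $2\le s\le n$. Define the \emph{window} $W_s(x,y)\in\F^s$ and the map $G\colon\F^s\to\F^K$ by
\begin{align*}
 W_s(x,y)&=\big(f_x(y),\,f_x(y+1),\,\dots,\,f_x(y+s-1)\big),\\
 G(a_1,b_1,\dots,a_{s/2},b_{s/2})&=\sum_{i=1}^{s/2}b_i\cdot\big(1,a_i,a_i^2,\dots,a_i^{K-1}\big).
\end{align*}
Put $\varepsilon=4n^2p^{-0.1}$. By the choice of $p$, we have $\varepsilon\le\delta/(16n)$.

\begin{lemma}\label{l:window}
There is a constant $c_1$ with the following property. If $A\in\F^K$ and $\kappa(x\mid A)>s+c_1$, then for a random point $y$, with probability at least $1-\varepsilon$,
\[
 \kappa\big(W_s(x,y)\mid A\big)>0.9s-1 .
\]
\end{lemma}

\begin{proof}
Let $T=\{z\in\F^s:\kappa(z\mid A)\le0.9s-1\}$ and $h=\lceil p^{0.9}\rceil\le p$. Call $x'\in\zo^n$ \emph{bad} if $W_s(x',y)\in T$ for at least $nsh$ values $y\in\F$. We show that fewer than $p^s$ strings are bad.

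By (K1), $|T|<h^s$. Counting coefficients, some nonzero polynomial $Q\in\F[Z_0,\dots,Z_{s-1}]$, of degree less than $h$ in each variable, vanishes on $T$. Let $f=f_{x'}$ for a bad $x'$. The polynomial $Q(f(X),\dots,f(X+s-1))$ has degree less than $nsh$ and at least $nsh$ roots, so it is zero.

Let $\beta$ be a root of $X^p-X-1$ in an extension of $\F$. Then $\beta^{p^i}=\beta+i$, and therefore
\begin{equation}\label{e:frob}
 g(\beta+i)=g(\beta)^{p^i}\qquad\text{for all } g\in\F[X] \text{ and } i\ge0 .
\end{equation}
Substituting $X=\beta$ in the zero polynomial above, we see that $f(\beta)$ is a root of
\[
 Q\big(Z,Z^p,\dots,Z^{p^{s-1}}\big).
\]
This polynomial is nonzero and has degree less than $p^s$, because the exponents in each monomial of $Q$ become the base-$p$ digits of an exponent of $Z$. Moreover, $f(\beta)$ determines $f$. Indeed, by~\eqref{e:frob} a polynomial over $\F$ that vanishes at $\beta$ has $p$ roots, so it is zero if its degree is less than $n$. This proves the count.

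The bad strings can be enumerated from $A,n,p,s$. By (K2) they have $\kappa(x'\mid A)\le s+c_1$ for a constant $c_1$. So $x$ is not bad, and $W_s(x,y)\in T$ with probability at most $2nsh/p\le\varepsilon$.
\end{proof}

Given $T\subseteq\F^K$, call $A\in\F^K$ \emph{heavy} for $T$ if $A+G(z)\in T$ for more than $2p^{0.8s}$ vectors $z\in\F^s$.

\begin{lemma}\label{l:mix}
If $|T|\le p^{K-0.2s}$, then at most $|T|\,p^{-s/2}$ vectors are heavy for $T$.
\end{lemma}

\begin{proof}
In this proof all averages are uniform. Let $\omega=\exp(2\pi\mathrm{i}/p)$. For $\xi\in\F^K$ put $\chi_\xi(A)=\omega^{\langle\xi,A\rangle}$ and $\xi(X)=\sum_{e<K}\xi_eX^e$. The pairs $(a_i,b_i)$ are independent, so for $\xi\ne0$,
\[
 \lambda_\xi:=\E_z\,\chi_\xi(G(z))=\Big(\E_{a,b}\,\omega^{b\,\xi(a)}\Big)^{s/2}
 =\Big(\Pr_a[\xi(a)=0]\Big)^{s/2}\le(K/p)^{s/2}\le p^{-0.45s}.
\]
Write the indicator function of $T$ as $\sum_\xi\alpha_\xi\chi_\xi$, and let $\mu=|T|/p^K$. Then $\alpha_0=\mu$, and $\sum_\xi|\alpha_\xi|^2=\mu$ by Parseval's identity. The function
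\[
 \varphi(A)=\Pr_z[A+G(z)\in T]=\mu+\sum_{\xi\ne0}\alpha_\xi\lambda_\xi\chi_\xi(A)
\]
therefore has mean $\mu\le p^{-0.2s}$ and variance at most $\mu p^{-0.9s}$. A heavy $A$ has $\varphi(A)-\mu>p^{-0.2s}$. By Chebyshev's inequality, the fraction of heavy vectors is at most $\mu p^{-0.9s+0.4s}=\mu p^{-s/2}$.
\end{proof}

The \emph{deficiency} of a vector $A\in\F^K$ is $d(A)=K-\kappa(A)$.

\begin{lemma}\label{l:step}
Suppose that $K\le\kappa(x)$, and let $A\in\F^K$. For a random point $y$, with probability at least $1-\varepsilon$, the vector $A'=A+G(W_s(x,y))$ satisfies
\[
 d(A')\le\max\{\,2s,\ d(A)-s/2\,\}+O(1).
\]
\end{lemma}

\begin{proof}
Let $z=W_s(x,y)$. Since $A=A'-G(z)$ and $z$ consists of $s$ field elements, we always have
\begin{equation}\label{e:triv}
 d(A')\le d(A)+s+O(1).
\end{equation}
If $\kappa(x\mid A)\le s+c_1$, then $K\le\kappa(x)\le\kappa(A)+s+O(1)$. This says that $d(A)\le s+O(1)$, and~\eqref{e:triv} gives $d(A')\le2s+O(1)$.

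Otherwise, by Lemma~\ref{l:window}, with probability at least $1-\varepsilon$ we have $\kappa(z\mid A)>0.9s-1$. Fix such a $z$ and let $t=\lfloor d(A')\rfloor\le K$. If $t\le s$ we are done, so let $t\ge s+1$. The set
\[
 T=\{B\in\F^K:\kappa(B)\le K-t\}
\]
contains $A'$ and can be enumerated from $p,K,t$. By (K1), $|T|<2p^{K-t}\le p^{K-0.2s}$. There are two cases.

\emph{$A$ is heavy for $T$.} The heavy vectors can be enumerated from $p,K,t,s$, and by Lemma~\ref{l:mix} there are at most $2p^{K-t-s/2}$ of them. By (K2), $\kappa(A)\le K-t-s/2+O(1)$. Hence $d(A')<t+1\le d(A)-s/2+O(1)$.

\emph{$A$ is not heavy for $T$.} Then $z$ lies in the set $\{z':A+G(z')\in T\}$, which has at most $2p^{0.8s}$ elements and can be enumerated from $A,p,K,t,s$. By (K2),
\[
 0.9s-1<\kappa(z\mid A)\le0.8s+O(1).
\]
So $s=O(1)$, and~\eqref{e:triv} gives $d(A')\le d(A)-s/2+O(1)$.
\end{proof}

Iterating the last lemma completes the construction.

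\begin{proof}[Proof of Theorem~\ref{t:fp}(2)]
Let $L=\lceil4\log n\rceil$, and for $j\ge0$ let $u_j=(4/5)^jK$ and $s_j=2\lceil u_j/5\rceil$. Note that $2\le s_j\le2K\le n$. The algorithm draws independent random points $y_0,\dots,y_{L-1}$, computes
\[
 A_0=0,\qquad A_{j+1}=A_j+G\big(W_{s_j}(x,y_j)\big),
\]
and outputs $A_L$. This is the vector~\eqref{e:formula}. It is computed in polynomial time, and $\kappa(A_L\mid x)\le L+O(1)$ because the $L$ points and $p,K$ determine it from $x$.

Take $K=\lfloor\kappa(x)\rfloor$, which we may assume is positive. The point $y_j$ is independent of $A_j$. So the conclusion of Lemma~\ref{l:step} holds in all $L$ steps, except with probability at most $L\varepsilon\le4n\varepsilon\le\delta/2$. Suppose that it does. Let $c-4\ge0$ bound the $O(1)$ term of that lemma. We claim that
\[
 d(A_j)\le u_j+cj .
\]
This holds for $j=0$, as $u_0=K$. If it holds for $j$, then from $2u_j/5\le s_j\le2u_j/5+2$ we get
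\[
 2s_j\le u_{j+1}+4\qquad\text{and}\qquad d(A_j)-s_j/2\le u_{j+1}+cj .
\]
Hence it holds for $j+1$. Finally $u_L\le1$, because $(4/5)^4<1/2$ and $K\le n$. Thus
\[
 \kappa(A_L)\ge K-1-cL\ge\kappa(x)-O(\log n),
\]
and $A_L$ is an $O(\log n)$-fingerprint of $x$.
\end{proof}

\emph{Note.} In Theorem~\ref{t:poly}, the only step whose running time is not polynomial in $n$ and $\log(1/\delta)$ is the search for the prime $p$.

\begin{thebibliography}{99}\small

\bibitem{aghp} N.~Alon, O.~Goldreich, J.~H{\aa}stad and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms} 3(3), 1992.

\bibitem{bau18} B.~Bauwens. Optimal probabilistic polynomial time compression and the Slepian-Wolf theorem: tighter version and simple proofs. arXiv:1802.00750, 2018.

\bibitem{bmvz} B.~Bauwens, A.~Makhlin, N.~Vereshchagin and M.~Zimand. Short lists with short programs in short time. \emph{Proc.\ CCC}, 2013. arXiv:1301.1547.

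\bibitem{bz14} B.~Bauwens and M.~Zimand. Linear list-approximation for short programs (or the power of a few random bits). \emph{Proc.\ CCC}, 2014. arXiv:1311.7278.

\bibitem{bz23} B.~Bauwens and M.~Zimand. Universal almost optimal compression and Slepian-Wolf coding in probabilistic polynomial time. \emph{J.\ ACM} 70(2), 2023. arXiv:1911.04268.

\bibitem{bhks} S.~Bhandari, P.~Harsha, M.~Kumar and M.~Sudan. Ideal-theoretic explanation of capacity-achieving decoding. \emph{Proc.\ RANDOM}, 2021.

\bibitem{crvw} M.~Capalbo, O.~Reingold, S.~Vadhan and A.~Wigderson. Randomness conductors and constant-degree lossless expanders. \emph{Proc.\ STOC}, 2002.

\bibitem{dmoz} D.~Doron, D.~Moshkovitz, J.~Oh and D.~Zuckerman. Almost Chor--Goldreich sources and adversarial random walks. \emph{Proc.\ STOC}, 2023. ECCC TR22-103.

\bibitem{gw} O.~Goldreich and A.~Wigderson. Tiny families of functions with random properties: a quality-size trade-off for hashing. \emph{Random Structures \& Algorithms} 11(4), 1997.

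\bibitem{gr} V.~Guruswami and A.~Rudra. Explicit codes achieving list decoding capacity: error-correction with optimal redundancy. \emph{IEEE Trans.\ Inform.\ Theory} 54(1), 2008.

\bibitem{guv} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J.\ ACM} 56(4), 2009.

\bibitem{muc} An.~A.~Muchnik. Conditional complexity and codes. \emph{Theoret.\ Comput.\ Sci.} 271, 2002.

\bibitem{nn} J.~Naor and M.~Naor. Small-bias probability spaces: efficient constructions and applications. \emph{SIAM J.\ Comput.} 22(4), 1993.

\bibitem{pv} F.~Parvaresh and A.~Vardy. Correcting errors beyond the Guruswami--Sudan radius in polynomial time. \emph{Proc.\ FOCS}, 2005.

\bibitem{teu} J.~Teutsch. Short lists for shortest descriptions in short time. \emph{Computational Complexity} 23, 2014. arXiv:1212.6104.

\bibitem{wz} A.~Wigderson and D.~Zuckerman. Expanders that beat the eigenvalue bound: explicit construction and applications. \emph{Combinatorica} 19(1), 1999.

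\bibitem{zl} A.~K.~Zvonkin and L.~A.~Levin. The complexity of finite objects and the development of the concepts of information and randomness by means of the theory of algorithms. \emph{Russian Math.\ Surveys} 25(6), 1970.

\end{thebibliography}

\end{document}
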